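\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ms}{m_{\tilde\sigma}}
\newcommand{\mpi}{m_{\tilde\pi}}
\newcommand{\mQ}{m_{\tilde Q}}
\newcommand{\Y}{\mathcal Y_{\rm TC}}
\newcommand{\lTC}{\lambda_{\rm TC}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Gravitational Waves from Chiral-Symmetric Technicolor at Small Higgs Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiral-symmetric technicolor can produce gravitational waves within the reach of LISA, but the reported points have a Higgs--technisigma mixing $|\sin\theta|>0.42$, which Higgs data exclude. We solve the technicolor sector analytically, with scalars at tree level and techniquarks at one loop, and find that one number $A$ controls the strength $\alpha$ of the electroweak transition. We prove that $\alpha\le0.0055/(1-A)^2$ for $0\le A<1$, and we bound $A$ by the mixing angle. For perturbative couplings and a mildly stable potential, $\alpha\ge0.1$ then requires a repulsive portal and $|\tan\theta|>0.10$. This limit is nearly reached. Just above $A=1$, a variational calculation gives $\alpha\simeq0.28$ and a LISA signal-to-noise ratio of about 20 for mixings as small as $|\sin\theta|=0.15$.
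\end{abstract}

\maketitle

\section{Introduction}

Gravitational Wave (GW) astronomy \cite{LIGO} gives access to epochs that cannot be seen with light. A First Order Phase Transition (FOPT) near the electroweak (EW) scale would leave a stochastic background in the band of LISA \cite{KKT,Caprini}. Since the Standard Model (SM) has only a crossover \cite{KLRS}, such a background would point to new physics coupled to the Higgs field.

Technicolor \cite{TC} is one candidate, and the GW signals of several of its versions have been computed \cite{TCGW}. The Chiral-Symmetric Technicolor (CSTC) model \cite{CSTC} keeps the Higgs doublet and adds a confining sector with vector-like weak interactions. Yang \emph{et al.}~\cite{Yang} scanned this model numerically and found signals visible to LISA. To our knowledge theirs is the only study of its phase transitions. The visible points whose parameters they quote have $|\cos\theta|\le0.904$, that is $|\sin\theta|>0.42$. A recent fit of Higgs signal strengths limits the mixing with a singlet to $|\sin\theta|<0.25$ at 95\% CL \cite{Cassidy}. It is therefore open whether the model has a visible signal at an allowed mixing, and how small the mixing can be.

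In this letter we answer both questions analytically. We prove an upper bound on the strength of the transition as a function of the mixing angle, valid over the whole parameter space specified below. We then give points close to the resulting limit that LISA can detect. They reduce the required $\sin^2\theta$ from $0.18$ to $0.023$.

Several ingredients are known. A heavy scalar can create a barrier through an effective $|H|^6$ term \cite{GSW}, whose GW signal was studied in detail in Ref.~\cite{ELN}. Tree-level barriers from a real singlet were analysed in Ref.~\cite{EKR}. Complex singlets with a linear source were studied in Refs.~\cite{cxSM}, and TeV-scale singlets with $|\theta|\gtrsim0.2$ in Ref.~\cite{Z3}. The role of the fermion vacuum term in removing the first order chiral transition of the quark--meson model was shown in Ref.~\cite{Skokov}. What we add is the closed solution including techniquarks, the bounds that follow from it, and the small-mixing region of the CSTC model.

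Section II solves the technicolor sector. Section III collects the GW formulae and bounds the strength of the transition. Section IV derives the limit on the mixing and presents the visible points. We conclude in Section V.

\section{The CSTC model}

The model contains a techniquark doublet $\tilde Q$ with $N_{\rm TC}$ technicolors, a singlet $S$ and a technipion triplet $P_a$. Their Yukawa interaction is $-\Y\bar{\tilde Q}(S+i\gamma_5\tau_aP_a)\tilde Q$. The scalar potential is $O(4)$ symmetric in $(S,P_a)$ apart from a source linear in $S$, so its minima have $P_a=0$ and $S>0$. For backgrounds $h$ and $s$ it reads \cite{CSTC,Yang}
\begin{align}
V_0={}&\tfrac12\mu_H^2h^2+\tfrac14\lambda_Hh^4+\tfrac12\mu_S^2s^2+\tfrac14\lTC s^4\nonumber\\
&+\tfrac12\kappa h^2s^2-\mpi^2us .
\end{align}
The vacuum is at $h=v=246\GeV$ and $s=u$, where $\mQ=\Y u$. Our portal coupling $\kappa$ equals $-\lambda$ of Ref.~\cite{Yang}, so $\kappa>0$ is repulsive. We use the variables
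\begin{equation}
w=h^2/v^2,\qquad z=1-w,\qquad \xi=s^2/u^2-1 .
\end{equation}

Following Ref.~\cite{CSTC}, we treat scalars at tree level and techniquarks at one loop. We also include the top, $W$ and $Z$ loops, with no high-temperature expansion:
\begin{equation}
V_{\rm eff}=V_0-\tfrac14bu^4F(1+\xi)-BF(w)+V_T(w).
\label{eq:V}
\end{equation}
Here $F(x)=x^2(\ln x-\frac32)+2x$. Since $F'(1)=F''(1)=0$, the loops leave the vacuum and its mass matrix unchanged. The coefficients are
\begin{align}
b&=\frac{N_{\rm TC}\Y^4}{2\pi^2},\\
B&=\frac{12m_t^4-6m_W^4-3m_Z^4}{64\pi^2}=1.629\times10^7\GeV^4,
\end{align}
for $(m_t,m_W,m_Z)=(173,80.4,91.2)\GeV$. The thermal part is
\begin{equation}
V_T=\sum_i\frac{n_iT^4}{2\pi^2}\int_0^\infty\!dk\,k^2
\ln\frac{1\mp e^{-\sqrt{k^2+m_i^2w/T^2}}}{1\mp e^{-k}},
\end{equation}
with $(n_t,n_W,n_Z)=(-12,6,3)$ and upper signs for bosons. It increases with $w$, and
\begin{equation}
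V_T'(0)=\tfrac12cT^2v^2,\quad c=\frac{2m_t^2+2m_W^2+m_Z^2}{4v^2}=0.335 .
\end{equation}

The bounds below are exact statements about Eq.~\eqref{eq:V}. Unlike the potential of Ref.~\cite{Yang}, it omits scalar loops, ring diagrams and thermal effects of the technicolor sector. The last are Boltzmann suppressed for $T$ well below the technihadron and techniquark masses. The scalar loops are estimated in Appendix~\ref{app:B}.

The mass matrix has entries $2\lambda_Hv^2$, $2\kappa uv$ and $M^2=2\lTC u^2+\mpi^2$. Its eigenvalues are $m_h^2=(125\GeV)^2$ and $\ms^2>m_h^2$. Define
\begin{gather}
t=\frac{2\kappa uv}{M^2},\qquad \epsilon=\frac{\kappa v^2}{M^2}=\frac{tv}{2u},\qquad r=\frac{\mpi^2}{M^2},\nonumber\\
m_0^2=2\lambda_Hv^2-t^2M^2 .
\end{gather}
Diagonalization gives
\begin{align}
M^2&=\ms^2\cos^2\theta+m_h^2\sin^2\theta,\nonumber\\
|t|&=(\ms^2-m_h^2)|\sin\theta\cos\theta|/M^2\le|\tan\theta|,\label{eq:diag}\\
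m_0^2&=m_h^2\ms^2/M^2\ge m_h^2 .\nonumber
\end{align}

Eliminating $\mu_S^2$ with the vacuum condition, we find
\begin{equation}
\frac{\partial V_{\rm eff}}{\partial s^2}=\frac{M^2}{4}\big[\xi-\chi(\xi)-2\epsilon z\big],
\label{eq:ds}
\end{equation}
where
\begin{align}
\chi&=r\,p(\xi)+\frac{2bu^2}{M^2}\,q(\xi),\nonumber\\
p&=\xi-2+2(1+\xi)^{-1/2},\label{eq:chi}\\
q&=(1+\xi)\ln(1+\xi)-\xi .\nonumber
\end{align}
Both $p$ and $q$ are strictly convex and vanish with their first derivatives at $\xi=0$. Hence $\chi\ge0$, and Eq.~\eqref{eq:ds} is strictly concave in $s^2$. At fixed $h$ the potential therefore has at most one local minimum in $s$.\footnote{This remains true at any temperature if thermal techniquarks are included. The third derivative of their free energy with respect to $s^2$ is $-8N_{\rm TC}\Y^6\,T\sum_n\int\frac{d^3k}{(2\pi)^3}(\omega_n^2+k^2+\Y^2s^2)^{-3}<0$.} There is no purely chiral FOPT, and every phase lies on the single valley
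\begin{equation}
\xi-\chi(\xi)=2\epsilon z,\qquad \chi'(\xi)<1 .
\label{eq:valley}
\end{equation}

Let $U(w)$ be the zero-temperature potential along this valley. The tree-level derivative is $\partial V_0/\partial h^2=(\kappa u^2\xi-\lambda_Hv^2z)/2$. Inserting $\lambda_Hv^2=m_0^2/2+2\kappa u^2\epsilon$ and Eq.~\eqref{eq:valley} gives
\begin{equation}
U'(w)=-\frac{v^2}{4}\big[m_0^2z-2\kappa u^2\chi\big]-2B(w\ln w+z).
\label{eq:U}
\end{equation}
The new sector thus changes the shape of the Higgs potential only through $\kappa u^2\chi$. We denote by $\xi_0$ and $\chi_0$ the values at $h=0$, and define
\begin{equation}
A=\frac{2\kappa u^2\chi_0}{\bar m^2},\qquad
\bar m^2=m_0^2+\frac{8B}{v^2}\ge17778\GeV^2 .
\label{eq:A}
\end{equation}
Then $U'(0)=-\frac14v^2\bar m^2(1-A)$. The symmetric phase stays metastable down to $T=0$ when $A>1$, and does not when $A<1$.

\section{Gravitational waves from FOPTs}

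We consider transitions out of the symmetric phase $h=0$, as in the benchmarks of Ref.~\cite{Yang}. We assume that the EW vacuum is the lowest point of the valley at $T=0$. At the percolation temperature $T_p$, the strength and inverse duration are
\begin{equation}
\alpha=\frac{\Delta V-\frac T4\partial_T\Delta V}{\rho_\gamma},\qquad
\frac\beta H=T\frac{d}{dT}\frac{S_3}{T}.
\end{equation}
Here $\Delta V$ is the potential of the initial phase minus that of the final one, and $S_3$ is the bubble action. The radiation density is $\rho_\gamma=\pi^2g_*T_p^4/30$ with $g_*=106.75$.

Two inequalities bound $\alpha$. First, the symmetric phase must still be a local minimum at $T_p$. This requires $U'(0)+V_T'(0)\ge0$, or
\begin{equation}
2cT_p^2\ge\bar m^2(1-A).
\label{eq:spin}
\end{equation}
Second, $V_T$ is $T^4$ times a function of $w/T^2$, so $T\partial_TV_T=4V_T-2wV_T'$. If the final phase is at $w_f$, then
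\begin{equation}
\rho_\gamma\alpha=U(0)-U(w_f)-\tfrac12w_fV_T'(w_f)\le U(0)-U(1).
\label{eq:alpha}
\end{equation}
Integrating Eq.~\eqref{eq:U} gives
\begin{equation}
U(0)-U(1)=\frac{m_0^2v^2}{8}+\frac B2-\frac{\kappa u^2v^2}{2}\int_0^1\!\chi\,dz .
\label{eq:gap}
\end{equation}
For $\kappa\ge0$ this is at most $\bar m^2v^2/8$. For $\kappa<0$, $\xi$ decreases and $\chi$ increases with $z$. Then $\chi\le\chi_0$, and Eq.~\eqref{eq:gap} is at most $(1+2|A|)\bar m^2v^2/8$. We divide by $\rho_\gamma$, apply Eq.~\eqref{eq:spin}, and use $1+2|A|\le(1+|A|)^2$ in the second case. The result is
\begin{equation}
\alpha\le
\begin{cases}
\alpha_0, & \kappa\le0,\\[2pt]
\alpha_0/(1-A)^2, & \kappa>0,\ A<1,
\end{cases}
\label{eq:main}
\end{equation}
with
\begin{equation}
\alpha_0=\frac{15c^2v^2}{\pi^2g_*\bar m^2}<0.0055 .
\end{equation}
No bounce solution enters this bound. We call a transition strong if $\alpha\ge0.1$. A strong transition needs $\kappa>0$ and $A>0.76$. For $|\cos\theta|>0.85$, Eqs.~\eqref{eq:alpha} and \eqref{eq:gap} place it below $85\GeV$, where $\mQ/T>3.5$ for $\mQ\ge300\GeV$.

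For the signal we keep only sound waves, using the formulae of Ref.~\cite{Caprini}. Percolation occurs when
\begin{equation}
\frac{S_3}{T}\simeq117-4\ln\frac{T}{100\GeV}-4\ln\frac{\beta/H}{100}+3\ln v_b ,
\label{eq:perc}
\end{equation}
where $v_b$ is the wall velocity. If shocks form within a Hubble time, as they do below, the spectrum is
\begin{align}
h^2\Omega_{\rm GW}&=0.687\,h^2F_0\,\tilde\Omega\,K^{3/2}\frac{(HR_*)^2}{c_s}\,C(f/f_p),\nonumber\\
C(x)&=x^3\Big(\frac{7}{4+3x^2}\Big)^{7/2},\label{eq:GW}\\
f_p&=\frac{26\,\mu{\rm Hz}}{HR_*}\,\frac{T_p}{100\GeV}\Big(\frac{g_*}{100}\Big)^{1/6}.\nonumber
\end{align}
In Eq.~\eqref{eq:GW}, $h$ is the reduced Hubble constant, $h^2F_0=1.61\times10^{-5}$, $\tilde\Omega=10^{-2}$ and $c_s^2=1/3$. The bubble separation is $R_*=(8\pi)^{1/3}v_b/\beta$, and $K=\kappa_v\alpha/(1+\alpha)$. Like Ref.~\cite{Yang}, we assume detonations. We take the Chapman--Jouguet values \cite{EKNS}
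\begin{equation}
v_b=\frac{1+\sqrt{2\alpha+3\alpha^2}}{\sqrt3(1+\alpha)},\quad
\kappa_v=\frac{\sqrt\alpha}{0.135+\sqrt{0.98+\alpha}} .
\end{equation}

\section{Gravitational wave signatures at small mixing}

\subsection{Parameter space}

We keep the ranges of Ref.~\cite{Yang}: quartic couplings below 8 in magnitude, $\Y<3$, $\mQ\ge300\GeV$, $\mpi\ge140\GeV$ and $\ms\ge500\GeV$. They imply $u>100\GeV$, and hence $|\epsilon|\le1.23|\tan\theta|$.

By Eq.~\eqref{eq:main}, an attractive portal never gives a strong transition. This covers the near-conformal limit $\mu_{H,S}^2\to0$, which Ref.~\cite{Yang} left aside, because there $\kappa=-\lambda_Hv^2/u^2<0$. From now on $\kappa>0$, so $\xi\ge0$ for $0\le h\le v$.

For $\xi\ge0$ we have $p''\le3/2$ and $q''\le1$. Therefore $\chi'\le\frac32R\xi$ and $\chi\le\frac34R\xi^2$, where
\begin{equation}
R=r+\frac{4bu^2}{3M^2}=1-\frac{2u^2}{M^2}\Big(\lTC-\frac23b\Big).
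\end{equation}
Suppose $6R\epsilon<1$. On $0\le\xi<2/(3R)$ the function $\xi-\chi$ increases and is at least $\xi-\frac34R\xi^2$. The valley thus reaches $h=0$, and $\xi_0$ does not exceed the smaller root of $\xi-\frac34R\xi^2=2\epsilon$:
\begin{equation}
\xi_0\le\frac{4\epsilon}{1+\sqrt{1-6R\epsilon}} .
\end{equation}
Using $u^2\epsilon^2=t^2v^2/4$, Eq.~\eqref{eq:diag} and $3v^2/(2\bar m^2)<5.11$, we obtain
\begin{equation}
A\le5.11\,\kappa R\tan^2\theta\;\frac{4}{\big(1+\sqrt{1-6R\epsilon}\big)^2}.
\label{eq:Aa}
\end{equation}

The parameter $R$ is limited by stability. The techniquark loop replaces the quartic coupling by $\lTC(s)=\lTC-b\ln(s^2/u^2)$. This turns negative at large $s$, where the low-energy model no longer applies. The condition $R\le1$ says only that $\lTC(s)\ge0$ up to $s=e^{1/3}u\simeq1.4u$.

The bound improves if $\lTC(s)\ge0$ up to $s=2u$, that is, if $\lTC\ge b\ln4$. The ratio $q'/p'$ equals $\frac23X/(1-e^{-X})$ with $X=\frac32\ln(1+\xi)$, so it increases with $\xi$. Since $p(0)=q(0)=0$, the ratio $q/p$ increases too. For $\xi\le3$ it is at most $(4\ln4-3)/2<\ln4$. In that range
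\begin{equation}
\chi=p-\frac{2u^2}{M^2}(\lTC\,p-b\,q)\le p .
\end{equation}
Eq.~\eqref{eq:valley} then gives $\epsilon z\ge1-(1+\xi)^{-1/2}$. For $\epsilon<1/2$ the valley stays in this range, and $\chi_0=\xi_0-2\epsilon\le(1-\epsilon)^{-2}-1-2\epsilon$. Hence
\begin{equation}
A\le5.11\,\kappa\tan^2\theta\;\frac{1-2\epsilon/3}{(1-\epsilon)^2}.
\label{eq:Ab}
\end{equation}

Both bounds increase with $\kappa$, $\epsilon$ and $|\tan\theta|$, and the first increases with $R$. For $R\le1$ and $|\tan\theta|\le0.10$, Eq.~\eqref{eq:Aa} gives $A<0.72$ and $\alpha<0.08$. For $\lTC\ge b\ln4$ and $|\tan\theta|\le0.12$, Eq.~\eqref{eq:Ab} gives $A<0.74$ and $\alpha<0.09$. We conclude that a strong transition requires
\begin{equation}
|\tan\theta|>
\begin{cases}
0.10 & \text{if }\lTC(s)\ge0\text{ up to }e^{1/3}u,\\
0.12 & \text{if }\lTC(s)\ge0\text{ up to }2u .
\end{cases}
\label{eq:floor}
\end{equation}

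\subsection{Gravitational wave spectra}

The derivation also shows where to look. Eq.~\eqref{eq:Ab} is nearly saturated when $\mpi$ is close to $\ms$, and supercooling is greatest near $A=1$. Table~\ref{tab:model} lists three such points with $N_{\rm TC}=3$. They lie inside the ranges above and satisfy $\lTC\ge b\ln4$. Point P1 is at the experimental limit on the mixing, while P2 and P3 are below it. Their technipions are much heavier than in the scans of Ref.~\cite{Yang}, and are not light pseudo-Goldstone bosons.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|}
\hline
 & P1 & P2 & P3\\ \hline
$|\sin\theta|$ & 0.25 & 0.20 & 0.15\\
$\ms$ & 1161 & 1408 & 1850\\
$u$ & 228 & 180 & 135\\
$\Y$ & 1.35 & 1.70 & 2.25\\
$\lTC$ & 1.0 & 2.0 & 5.5\\ \hline
$\mpi$ & 1077 & 1332 & 1774\\
$\mQ$ & 308 & 306 & 304\\
$\kappa$ & 2.87 & 4.35 & 7.61\\
$\lambda_H$ & 0.82 & 0.78 & 0.76\\
$\epsilon$ & 0.1376 & 0.1383 & 0.1376\\
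$\chi_0$ & 0.06407 & 0.06647 & 0.06646\\
$A$ & 1.018 & 1.017 & 1.016\\ \hline
\end{tabular}
\caption{Inputs (top) and derived quantities (bottom). Masses and $u$ are in GeV.}
\label{tab:model}
\end{table}

Appendix~\ref{app:A} evaluates the bubble action with a Gaussian trial profile. This gives an upper bound on $S_3$, which we use as an estimate of its value. The results at $T=45\GeV$ are in Table~\ref{tab:pt}. For $\beta/H=60$ and $v_b=0.85$ the right-hand side of Eq.~\eqref{eq:perc} is 122. All three points therefore percolate at $T_p\simeq45\GeV$, with
\begin{equation}
\alpha\simeq0.28,\qquad \beta/H\simeq60,\qquad \Delta v/T_p\simeq5.4 .
\end{equation}

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $\delta$ & $g$ & $\av{V/w}$ & $S_3/T$ & $\alpha$ & $\beta/H$\\ \hline
P1 & 0.1402 & 0.7323 & $-10.6$ & 121 & 0.28 & 57\\
P2 & 0.1482 & 0.7319 & $-10.4$ & 122 & 0.28 & 61\\
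P3 & 0.1507 & 0.7318 & $-10.3$ & 122 & 0.27 & 63\\ \hline
\end{tabular}
\caption{Variational results at $T=45\GeV$. The first three columns are defined in Appendix~\ref{app:A}, with $\av{V/w}$ in units of $10^6\GeV^4$.}
\label{tab:pt}
\end{table}

These values give $K=0.091$ and $HR_*=0.042$. The spectrum peaks at
\begin{equation}
h^2\Omega_{\rm GW}\simeq9\times10^{-12},\qquad f_p\simeq0.28\,{\rm mHz}.
\end{equation}
The LISA noise is $\Omega_n=4\pi^2f^3S_n/(3H_0^2)$, with \cite{Caprini}
\begin{equation}
S_n=\frac{10}{3}\Big[\frac{S_I}{(2\pi f)^4}+S_{II}\Big]\Big[1+\Big(\frac{f}{25\,{\rm mHz}}\Big)^2\Big].
\end{equation}
In SI units $S_I=5.76\times10^{-48}[1+(0.4\,{\rm mHz}/f)^2]$ and $S_{II}=3.6\times10^{-41}$. At $f=0.2$, $0.3$, $0.4$, $0.6$, $0.8$ and $1.0$ mHz, the ratio $\Omega_{\rm GW}/\Omega_n$ is $0.019$, $0.064$, $0.096$, $0.096$, $0.067$ and $0.045$. Its square integrates to about $5\times10^{-6}$ Hz. For an observation time $\mathcal T$ of three years, the signal-to-noise ratio is
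\begin{equation}
{\rm SNR}=\Big[\mathcal T\!\int\!df\,\frac{\Omega_{\rm GW}^2}{\Omega_n^2}\Big]^{1/2}\simeq22 .
\end{equation}

The SNR stays at about 20 or more for $40\le\beta/H\le100$, and is roughly halved for $v_b=1$. The Gaussian profile overestimates the action by about 7\% in a comparable potential with a known solution (Appendix~\ref{app:A}). Lowering $S_3$ by that amount moves P2 to $T_p\simeq48\GeV$, $\alpha\simeq0.21$ and ${\rm SNR}\simeq15$. Raising $\ms$ by 0.3\% undoes this shift. An error in the action thus mainly displaces the visible band, which is narrow in $\ms$.

The limit of small $\epsilon$ and $t$ provides a check. There $U$ reduces to the SM potential plus $|H|^6/\Lambda^2$, with $A=(556\GeV/\Lambda)^2$. The numerical study of Ref.~\cite{ELN} finds the strongest transition that percolates at $\Lambda=545\GeV$, or $A=1.04$. Our points lie just below this value.

Our SNR is lower than the largest ones in Ref.~\cite{Yang}, and we do not reproduce the benchmarks given there. At their masses and temperatures, the inequality $\rho_\gamma\alpha\le\bar m^2v^2/8$ caps the first two at $\alpha\simeq1.0$ and $0.17$, against the quoted $1.23$ and $0.30$. The two potentials differ as described in Section II, and we have not traced the discrepancy.

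The new points can be tested at colliders. At P2, the third derivative of $V_0-\frac14bu^4F$ along the light eigenstate is 2.2 times the SM tree-level Higgs self-coupling. The diphoton coupling changes as well, because $d\ln s/d\ln h\simeq-2\epsilon$. By the low-energy theorem \cite{LET}, techniquarks of charges $2/3$ and $-1/3$ add $-40\epsilon/9$ to the SM amplitude $-6.5$, and charged technipions add $\epsilon/3$. The diphoton signal strength at P2 is then about 1.14. The measured values are $1.04\pm0.10$ and $1.12\pm0.09$ \cite{gg}.

\section{Conclusions}

We have reduced the EW transition of the CSTC model to the closed equations \eqref{eq:valley} and \eqref{eq:U}. They bound its strength through the single parameter $A$. A strong transition needs a repulsive portal, which excludes the near-conformal limit. Under a mild stability condition it also needs $|\tan\theta|>0.10$.

The excluded large-mixing points of Ref.~\cite{Yang} are replaced by a band near $A=1$, where we estimate a LISA SNR of about 20 down to $|\sin\theta|=0.15$. For $\lTC\ge b\ln4$, the smallest mixing that allows a strong transition thus lies between about 0.12 and 0.15.

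The lower limit is proved for the potential \eqref{eq:V} and for transitions out of the symmetric phase. The upper limit rests on a variational bubble. Scalar loops shift the required portal coupling by up to about 40\%, and a full treatment of them would shift both limits. We have not recast direct searches for the technihadrons. A LISA signal from the points above would come with an enhanced Higgs self-coupling and diphoton rate, so the explanation could be checked at the LHC.

\appendix

\section{The Critical Bubble}
\label{app:A}

For $\lTC=b=0$, Eq.~\eqref{eq:valley} gives $s=u/(1-\epsilon z)$. Up to a constant, Eq.~\eqref{eq:U} then integrates to
\begin{equation}
U=\frac{m_0^2v^2}{8}\Big[z^2-\frac{g\,z^3}{1+\delta w}\Big]-BF(w),
\label{eq:Uc}
\end{equation}
where $\delta=\epsilon/(1-\epsilon)$. We use the same form for the points of Table~\ref{tab:model}. We fix $g$ and $\delta$ by matching the exact $\chi$ at $z=1$ and as $z\to0$:
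\begin{equation}
g(3+\delta)=\frac{4\kappa u^2\chi_0}{m_0^2},\quad
(1+\delta)\Big(1+\frac\delta3\Big)=\frac{\chi_0}{3R\epsilon^2}.
\end{equation}
At the midpoint $z=1/2$ of P2, both this form and Eq.~\eqref{eq:valley} give $\chi=0.01508$.

Let $V=U(w)-U(0)+V_T(w)$. Take any configuration with gradient energy $\mathcal K$ and potential energy $\mathcal V<0$. Its maximum energy under dilations is $2\mathcal K^{3/2}/\sqrt{-27\mathcal V}$, and the least bounce action is the infimum of this quantity \cite{CGM}. We choose $w=w_0e^{-|\mathbf x|^2/L^2}$, with $s$ on the valley. This gives
\begin{equation}
S_3\le\frac{\pi^{3/2}}{4}\,\frac{Z^{3/2}v^3w_0}{\sqrt{-\av{V/w}}},
\label{eq:SG}
\end{equation}
where
\begin{equation}
\av f=\frac{2}{\sqrt\pi}\int_0^\infty\!d\eta\,\sqrt\eta\,e^{-\eta}f(w_0e^{-\eta}).
\end{equation}
The factor $Z=1+\int(\nabla s)^2/\int(\nabla h)^2$ accounts for the technisigma gradient. With $ds/dh\simeq-t\sqrt w\,(1+\xi)$ it is $Z\simeq1+0.22t^2$. Differentiating Eq.~\eqref{eq:SG} at the optimal $w_0$ gives
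\begin{equation}
\frac\beta H\simeq\frac{S_3}{T}\Big[\frac{\av{T\partial_TV_T/w}}{-2\av{V/w}}-1\Big].
\label{eq:bG}
\end{equation}

We work at $T=45\GeV$ with $w_0=0.84$, which is close to the optimum. Energy densities below are in units of $10^6\GeV^4$. The zero-temperature averages follow from $\av{w^k}=w_0^k(k+1)^{-3/2}$ and $\av{w\ln w}=\av w(\ln w_0-\frac34)$. For P2, $m_0^2v^2/8=123.08$ and
\begin{align}
\Big\langle\frac{U-U(0)}{w}\Big\rangle&=123.08\,(2.3090g-1.7030)-1.280B\nonumber\\
&=-22.47 .
\end{align}

For the thermal averages we use the three-point Gauss--Laguerre rule. Its nodes are $\eta=0.6663$, $2.8008$, $7.0329$, and its weights are $0.6400$, $0.3446$, $0.0154$. In units of $cT^2v^2/2=20.53$, the values at the nodes are
\begin{align}
V_T/w&=0.457,\ 0.816,\ 0.987,\nonumber\\
T\partial_TV_T/w&=1.331,\ 1.852,\ 1.991 .
\end{align}
The two averages are $12.09$ and $31.2$, so $\av{V/w}=-10.38$. Eqs.~\eqref{eq:SG} and \eqref{eq:bG} then give $S_3/T=122$ and $\beta/H=61$. Finally, $U(0)-U(1)=41.1$, $\frac12w_fV_T'(w_f)\simeq1.1$ and $\rho_\gamma=144$, so Eq.~\eqref{eq:alpha} gives $\alpha=0.28$. The other rows of Table~\ref{tab:pt} use the same thermal averages.

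To calibrate the trial profile, consider the potential $\frac12\omega\phi^2-\frac14\phi^4+\frac16\phi^6$. Its zero-energy soliton has $\omega\simeq0.0547$ and $\int\phi^2\simeq240.5$ \cite{KOPV}, so its action is $\frac12\omega\int\phi^2=6.58$. The optimal Gaussian gives
\begin{equation}
\frac{\pi^{3/2}}{4}\Big[\frac{1}{256\,\omega}-\frac{1}{18\sqrt3}\Big]^{-1/2}=7.02,
\end{equation}
which is 7\% higher. We use this as an estimate of our error, and it is not a bound.

\section{Scalar Loops}
\label{app:B}

To leading order in $v^2/M^2$, $A$ is proportional to the third derivative of $U$ with respect to $y=h^2$. Define $\ell=2\kappa^2u^2/M^2$ and $\lambda_e=\lambda_H-\ell$. Eq.~\eqref{eq:U} gives the technicolor contribution $U_{yyy}=3\kappa\ell R/(2M^2)$. We compute its one-loop correction from the heavy scalars, for which singlet matching was carried out in Ref.~\cite{match}.

As in Ref.~\cite{Yang}, counterterms cancel the gradient and Hessian of the loop at the vacuum. They are quadratic in $s^2$ and $h^2$. The correction is therefore the third derivative of the unsubtracted loop along the straight tangent to the valley. At leading order this line is $s^2=u^2(1-2\kappa\zeta)$, with $\zeta=y/M^2$.

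On this line, in units of $M^2$, the three technipions have squared mass $r(1+\kappa\zeta)$. The $(h,s)$ mass matrix has diagonal entries $(3\lambda_e+2\ell)\zeta$ and $1+\kappa(3r-2)\zeta$. Its squared off-diagonal entry is $2\ell\zeta(1-2\kappa\zeta)$. Writing the heavy eigenvalue as $1+e_1\zeta+e_2\zeta^2+e_3\zeta^3+\dots$, we find
\begin{gather}
e_1=\kappa(3r-2)+2\ell,\qquad e_2=-6\ell(\kappa r-\lambda_e),\nonumber\\
e_3=-e_2(e_1-3\lambda_e).
\end{gather}
Each mode contributes $m^4[\ln(m^2/M^2)-\frac32]/(64\pi^2)$, so
\begin{equation}
\frac{\Delta U_{yyy}}{U_{yyy}}=\frac{3\kappa^3r^2+e_1^3-6e_3}{48\pi^2\kappa\ell R}.
\end{equation}
This equals $-0.10$, $-0.06$ and $+0.21$ at P1, P2 and P3.

Light scalar loops between the scales $M$ and $v$ add the leading logarithm $-108\lambda_e\ln(M/v)/(16\pi^2)$ \cite{JMT}. It equals $-0.14$, $-0.16$ and $-0.18$ at the three points. The total can be offset by changing $\ms$ at fixed $\theta$ and $u$. Restoring $A\simeq1$ in this way requires $\kappa\simeq4$, $6$ and $7.5$. At this accuracy all three points remain within the range $\kappa<8$.

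\end{document}
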